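\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz-cd,enumitem}
\usepackage[colorlinks,citecolor=cyan,linkcolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\VCat}{\V\textup{-}\mathbf{Cat}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Opalg}{\mathbf{Opalg}}
\newcommand{\Kl}{\mathbf{Kl}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\tto}{\Rightarrow}
\newcommand{\lto}{\mathrel{\ooalign{\hfil$\mapstochar\mkern5mu$\hfil\cr$\to$\cr}}}

\title{A short proof of the nerve theorem for relative monads}
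\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relative monad, nerve theorem, virtual equipment, formal category theory}
\subjclass[2020]{18D70, 18D65, 18C15, 18C20, 18D20}

\begin{document}

\begin{abstract}
The nerve theorem of Arkor and McDermott expresses the algebra object of a relative monad with dense root, in an exact virtual equipment, as a pullback of the presheaf object of its opalgebra object. We give a short proof in the same generality. Since an algebra structure is itself a graded morphism, one cancellation deals with algebras and their morphisms together. Since the nerve of the root is fully faithful, the two-dimensional universal properties of the algebra object and of the pullback both reduce to the full faithfulness of a single tight-cell. We also show that this condition is automatic, so that the pullback need only be formed in the underlying category.
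\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An algebra for a monad is determined by the way in which free algebras map into it. Linton made this precise: an algebra structure on an object amounts to an extension, to the Kleisli category, of the presheaf that the object represents~\cite{Lin69}. Given a dense functor $j \colon A \to E$ of arities, one hopes that the free algebras on the arities will suffice. Statements of this kind are called \emph{nerve theorems}~\cite{Web07,BMW12,BG19}. Arkor and McDermott~\cite{AM25a} showed that such a statement holds for every $j$-relative monad $T$ in the sense of~\cite{ACU15}: the following square, in which $n_j$ sends $e$ to $E(j{-}, e)$, is a pullback.
\[\begin{tikzcd}
\Alg(T) \ar[r] \ar[d, "u_T"'] & {[\Kl(T)\op, \Set]} \ar[d, "{[k_T\op, \Set]}"] \\
E \ar[r, "n_j"'] & {[A\op, \Set]}
\end{tikzcd}\]

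Their main theorem \cite[Theorem~7.14]{AM25a} is a formal version of this statement, valid in any exact virtual equipment. It is more demanding than the statement for categories, because loose-cells need not compose, and each universal property has a two-dimensional part that quantifies over chains of loose-cells. Their proof introduces a new kind of limit, the \emph{semanticiser}, and compares it first with the algebra object and then with the pullback, by way of eleven intermediate results in \cite[\S\S6--7]{AM25a}. Our purpose is to prove the same theorem directly. From \cite{AM25a} we take definitions, but assume no results.

\subsection{Graded morphisms and full faithfulness}

We retain the underlying idea of \cite{AM25a}, which for non-relative monads goes back to Wood~\cite{Woo85}: algebras are modules for a loose-monad, and modules are loose-cells into the Kleisli object. The role of dense loose-cells also comes from there \cite[Lemma~6.7]{AM25a}. The simplification rests on three observations.

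First, morphisms should be treated before objects. Morphisms of algebras are graded by chains of loose-cells, and the associativity law for an algebra says that its extension operator is such a morphism (cf.~\cite[\S6]{AM24}). We therefore compare morphisms of algebras with morphisms of modules before imposing any laws on either. This takes one cancellation, and the comparison of algebras with modules is a special case of it.

Second, since $n_j$ is fully faithful, the two-dimensional property of the pullback says only that the top of the square is fully faithful. That of the algebra object turns out to say the same. We thus need neither semanticisers, nor the stability of pullbacks under restriction, nor a separate two-dimensional theory of presheaf objects.

Third, every claim about the comparison from the Kleisli object to the algebra object follows from a single equation between loose-cells, namely \eqref{eq:comparison}.

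\subsection{Outline of the paper}

Section~\ref{sec:prerequisites} recalls the definitions, together with one standard lemma on density. The proof occupies Sections~\ref{sec:algebras} and~\ref{sec:nerve}. It covers both the nerve theorem (Theorem~\ref{thm:nerve}) and its form without presheaf objects (Theorem~\ref{thm:models}). We then strengthen the theorem by showing that an ordinary pullback suffices (Proposition~\ref{prop:ordinary}), and deduce the enriched case in Section~\ref{sec:enriched}.

\begin{remark}
Three other approaches are recorded in \cite{AM25a}. Arkor's thesis, which is set in equipments whose loose-cells compose, argues by embeddings of relative monads~\cite[\S5.5]{Ark22}. A proof sketched in \cite[Example~5.11]{AM25b} invokes the relative monadicity theorem, and presupposes that the algebra object exists. Finally, Bourke, Fiore and Garner obtained an enriched nerve theorem in unpublished work, which we have not seen.
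\end{remark}

\subsection{Notation}

We write a 2-cell $\phi \colon p_1, \dots, p_n \tto q$ as $\phi(y_1, \dots, y_n)$, with a variable $y_i$ for each $p_i$, and write pasting as substitution. The letter $s$ stands for a possibly empty chain of loose-cells, and $\sigma$ for its list of variables. A 2-cell usually keeps its name when restricted along tight-cells. Each variable occurs once, and in order, on each side of an equation, so every equation below is an equation between 2-cells; no elements are involved. This shorthand is a small fragment of the calculus of New and Licata~\cite{NL22}.

\section{Formal categorical prerequisites}
\label{sec:prerequisites}

As in \cite{AM25a}, we work in a \emph{strict virtual equipment} $\X$: a virtual double category with loose-identities $B(1,1)$ and a strictly functorial choice of restrictions. The restriction of $p \colon C \lto B$ along $b \colon B' \to B$ and $c \colon C' \to C$ is $p(b,c) \colon C' \lto B'$, and $B(b,b')$ denotes a restriction of $B(1,1)$. By restricting codomains, we take all 2-cells to have identity tight boundaries. We use the following basic calculus \cite[\S7]{CS10}, \cite[\S2]{AM24}.

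\begin{description}[leftmargin=1.5em,itemsep=2pt]
\item[Actions] Loose-identities act on each side of every loose-cell; we write $h \cdot y$ and $y \cdot h$. On a loose-identity, the action is composition in diagrammatic order, with nullary unit $1$. These actions are associative, are respected by all 2-cells, and are the only unital actions. A tight-cell $w \colon D \to C$ induces a 2-cell $w(-) \colon D(1,1) \tto C(w,w)$ preserving composition and units, through which $D(1,1)$ acts on restrictions along $w$. We call $w$ \emph{fully faithful} if $w(-)$ is invertible.
\item[Bending] For each tight-cell $x \colon X \to C$, the following are bijections.
\begin{align*}
\{s \tto q(x,1)\} &\to \{C(1,x), s \tto q\} & \psi &\mapsto h \cdot \psi(\sigma) \\
\{s \tto q(1,x)\} &\to \{s, C(x,1) \tto q\} & \psi &\mapsto \psi(\sigma) \cdot h \\
\{p(1,x), s \tto q\} &\to \{p, C(1,x), s \tto q\} & \chi &\mapsto \chi(y \cdot h, \sigma)
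\end{align*}
\item[Yoneda] A 2-cell $p \tto q$ is invertible if and only if it induces a bijection $\{s \tto p\} \to \{s \tto q\}$ for every chain $s$.
\end{description}

\subsection{Density}

Given a loose-cell $p \colon C \lto B$, tight-cells $x, x'$ into $C$, and a 2-cell $\phi \colon s \tto C(x,x')$, define
\[p[\phi] \colon p(1,x), s \tto p(1,x'), \qquad p[\phi](y,\sigma) := y \cdot \phi(\sigma).\]
The loose-cell $p$ is \emph{dense} if $\phi \mapsto p[\phi]$ is a bijection for $x = x' = 1_C$ and every $s$; that is, if $C(1,1)$ is the right lift of $p$ through itself. Loose-identities are dense, by bending. A tight-cell $j \colon A \to E$ is \emph{dense} if $E(j,1)$ is. The next lemma belongs to the standard calculus of right lifts (cf.~\cite[Lemma~3.6]{AM24} and~\cite{AM26}).

\begin{lemma}
\label{lem:dense}
Let $p \colon C \lto B$ be dense.
\begin{enumerate}
\item The assignment $\phi \mapsto p[\phi]$ is a bijection for all $x$, $x'$ and $s$.
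\item A tight-cell $w \colon D \to C$ is fully faithful if and only if $p(1,w)$ is dense.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Bending sends $\phi$ to $h \cdot \phi(\sigma) \cdot h'$, and sends $\chi \colon p(1,x), s \tto p(1,x')$ to $\chi(y \cdot h, \sigma) \cdot h'$. These bijections identify $p[-]$ with its instance for $1_C$ and the chain $C(1,x), s, C(x',1)$.

(2) For $\psi \colon s \tto D(1,1)$ we have $p(1,w)[\psi] = p[w(\psi)]$. By (1), this is a bijective function of $\psi$ exactly when $w(\psi)$ is. Now apply Yoneda.
\end{proof}

\subsection{Relative monads, algebras and opalgebras}

We restate the definitions of \cite[\S4, \S6]{AM24} with variables. Let $j \colon A \to E$ be a tight-cell. A \emph{$j$-monad} $T$ consists of a tight-cell $t \colon A \to E$, a nullary 2-cell $\eta$ into $E(j,t)$, and a 2-cell $(-)^\dag \colon E(j,t) \tto E(t,t)$, such that
\[\eta \cdot m^\dag = m, \qquad \eta^\dag = 1, \qquad (m \cdot m'^\dag)^\dag = m^\dag \cdot m'^\dag.\]

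An \emph{algebra} is a tight-cell $e \colon X \to E$ with a 2-cell $\alpha \colon E(j,e) \tto E(t,e)$ such that
\[\eta \cdot \alpha(g) = g, \qquad m^\dag \cdot \alpha(g) = \alpha(m \cdot \alpha(g)).\]
An \emph{$s$-graded morphism} from $(e,\alpha)$ to $(e',\alpha')$ is a 2-cell $\phi \colon s \tto E(e,e')$ such that
\begin{equation}
\label{eq:morphism}
\alpha(g) \cdot \phi(\sigma) = \alpha'(g \cdot \phi(\sigma)).
\end{equation}
An algebra $(u \colon D \to E, \alpha)$ is an \emph{algebra object}, written $u_T \colon \Alg(T) \to E$, when
\begin{enumerate}[label=(A\arabic*)]
\item every algebra is the restriction $(ux, \alpha)$ along a unique tight-cell $x$ into $D$;
\item every graded morphism $s \tto E(ux,ux')$ is $u(\psi)$ for a unique $\psi \colon s \tto D(x,x')$.
\end{enumerate}

An \emph{opalgebra} is a tight-cell $a \colon A \to B$ with a 2-cell $\omega \colon E(j,t) \tto B(a,a)$ such that $\omega(\eta) = 1$ and $\omega(m \cdot m'^\dag) = \omega(m) \cdot \omega(m')$. An \emph{$s$-graded morphism} of opalgebras is a 2-cell $\chi \colon s, B(1,a) \tto B'(1,a')$ such that $\chi(\sigma, y \cdot \omega(m)) = \chi(\sigma,y) \cdot \omega'(m)$. An opalgebra $(k \colon A \to K, \omega)$ is an \emph{opalgebra object}, written $k_T \colon A \to \Opalg(T)$, when
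\begin{enumerate}[label=(O\arabic*)]
\item every opalgebra is $(xk, x(\omega(-)))$ for a unique tight-cell $x$ out of $K$;
\item every graded morphism $s, B(1,xk) \tto B'(1,x'k)$ is the restriction along $k$ of a unique 2-cell $s, B(1,x) \tto B'(1,x')$.
\end{enumerate}

The pair $(t,\dag)$ is both an algebra and an opalgebra. When the two universal objects exist, it therefore induces tight-cells $f_T \colon A \to \Alg(T)$ and $v_T \colon \Opalg(T) \to E$. The \emph{comparison} $i_T \colon \Opalg(T) \to \Alg(T)$ is the tight-cell satisfying $i_T k_T = f_T$ and $u_T i_T = v_T$ \cite[Remark~6.54]{AM24}.

\subsection{Exactness, presheaves and pullbacks}

A \emph{loose-monad} on $A$ is a loose-cell $M \colon A \lto A$ with an associative multiplication and a nullary unit. For instance, given $k \colon A \to K$, the loose-cell $K(k,k)$ is a loose-monad, and acts on every restriction along $k$. If $\X$ is \emph{exact} \cite[Definition~5.2]{AM25a} (see also \cite{Woo85,Sch15}), then every loose-monad $M$ on $A$ is equal to $K(k,k)$ for a tight-cell $k \colon A \to K$, its \emph{collapse}, with the following properties.
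\begin{enumerate}[label=(E\arabic*)]
\item The assignment $x \mapsto (xk, x(-))$ is a bijection from tight-cells $K \to B$ to pairs of a tight-cell $a \colon A \to B$ and a 2-cell $M \tto B(a,a)$ preserving multiplication and unit.
\item Restriction along $k$ is a bijection from loose-cells $X \lto K$ to left $M$-modules $X \lto A$, and from loose-cells $K \lto K$ to $M$-bimodules.
\item For loose-cells $p, p'$ into $K$, restriction along $k$ is a bijection from 2-cells $p, s \tto p'$ to left-equivariant 2-cells $p(k,1), s \tto p'(k,1)$. The mirror image holds for loose-cells out of $K$.
\end{enumerate}
Here (E1) is clause (1) of that definition. Properties (E2) and (E3) are instances of clauses (3) and (5), in which clause (2) lets us view each remaining object as the collapse of its loose-identity. We use nothing else about exactness.

A \emph{presheaf object} for $A$ is a dense loose-cell $\pi_A \colon \Psh A \lto A$ such that every loose-cell $X \lto A$ equals $\pi_A(1,w)$ for a unique $w \colon X \to \Psh A$ \cite[Definition~7.1]{AM25a}. The \emph{nerve} $n_j \colon E \to \Psh A$ of $j$, and the tight-cell $k^* \colon \Psh K \to \Psh A$ induced by $k \colon A \to K$, are defined by
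\[\pi_A(1,n_j) = E(j,1), \qquad \pi_A(1,k^*) = \pi_K(k,1).\]

A commutative square of tight-cells, as on the left below, is an \emph{ordinary pullback} if it is a pullback in the category of objects and tight-cells. It is a \emph{pullback} if, moreover, the square of sets on the right is a pullback for every chain $s$ \cite[Definition~7.12]{AM25a}.
\begin{equation}
\label{eq:pullback}
\begin{tikzcd}
D \ar[r, "w"] \ar[d, "u"'] & B \ar[d, "r"] \\
E \ar[r, "n"'] & C
\end{tikzcd}
\hspace{4em}
\begin{tikzcd}
{\{s \tto D(1,1)\}} \ar[r, "w(-)"] \ar[d, "u(-)"'] & {\{s \tto B(w,w)\}} \ar[d, "r(-)"] \\
{\{s \tto E(u,u)\}} \ar[r, "n(-)"'] & {\{s \tto C(nu,nu)\}}
\end{tikzcd}
\end{equation}

\section{Opalgebras and algebras}
\label{sec:algebras}

In this section and the next, $\X$ is exact, $j \colon A \to E$ is dense, and $T$ is a $j$-monad. We first identify the opalgebra object, as in \cite[Theorem~6.2]{AM25a}.

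\begin{lemma}
\label{lem:kleisli}
The multiplication $m * m' := m \cdot m'^\dag$ and unit $\eta$ make $M := E(j,t)$ a loose-monad. Its collapse $k \colon A \to K$, with the identity 2-cell $E(j,t) = K(k,k)$, is an opalgebra object for $T$.
\end{lemma}

\begin{proof}
The three laws for $T$ give, in turn, $\eta * m = m$, $m * \eta = m$ and $m * (m' * m'') = (m * m') * m''$. The opalgebra laws say that $\omega$ preserves $\eta$ and $*$, so (O1) is (E1). If $x$ corresponds to $(a,\omega)$, then $M$ acts on $B(1,xk)$ by $y \cdot x(m) = y \cdot \omega(m)$. The graded morphisms of opalgebras are thus the right-equivariant 2-cells, and (O2) is an instance of (E3).
\end{proof}

Opalgebra objects are unique up to isomorphism, so we take $k_T = k$ and $\Opalg(T) = K$. We write $*$ for the actions of $M = K(k,k)$, to distinguish them from composition in $E$.

\begin{definition}
A \emph{model} with domain $X$ is a tight-cell $e \colon X \to E$ with a loose-cell $p \colon X \lto K$ such that $p(k,1) = E(j,e)$. A model $(u,\pi)$ is \emph{universal} if every model is its restriction $(ux, \pi(1,x))$ along a unique tight-cell $x$.
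\end{definition}

\begin{proposition}
\label{prop:cancel}
Algebras $(e,\alpha)$ are in bijection with models $(e,p)$, compatibly with restriction. The graded morphisms $\phi \colon s \tto E(e,e')$ between two algebras are in bijection with the 2-cells $\chi \colon p, s \tto p'$ between their models. The bijections are determined by the equations
\begin{equation}
\label{eq:dictionary}
m * g = m \cdot \alpha(g), \qquad \chi(g,\sigma) = g \cdot \phi(\sigma),
\end{equation}
where $g$ has type $p(k,1) = E(j,e)$.
\end{proposition}

\begin{proof}
For the moment, impose no laws. By Lemma~\ref{lem:dense}(1) for $E(j,1)$, the first equation of \eqref{eq:dictionary} matches arbitrary 2-cells $\alpha \colon E(j,e) \tto E(t,e)$ with arbitrary 2-cells $* \colon M, E(j,e) \tto E(j,e)$. Likewise, the second matches arbitrary $\phi \colon s \tto E(e,e')$ with arbitrary $\chi \colon E(j,e), s \tto E(j,e')$. For any $\alpha$, $\alpha'$ and $\phi$, we then have
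\[\chi(m * g, \sigma) = m \cdot \alpha(g) \cdot \phi(\sigma), \qquad m *' \chi(g,\sigma) = m \cdot \alpha'(g \cdot \phi(\sigma)).\]
By the same lemma, $m$ may be cancelled from an equation between the right-hand sides. Hence
\begin{equation}
\label{eq:key}
\phi \text{ satisfies \eqref{eq:morphism}} \iff \chi \text{ is equivariant.}
\end{equation}

Now take $\phi$ to be $\alpha$ itself, viewed as an $E(j,e)$-graded 2-cell from $(t,\dag)$ to $(e,\alpha)$. Then $\chi$ is $*$, and \eqref{eq:key} reads
\[m^\dag \cdot \alpha(g) = \alpha(m \cdot \alpha(g)) \iff (m * m') * g = m * (m' * g).\]
The unit laws $\eta \cdot \alpha(g) = g$ and $\eta * g = g$ are the same equation. So algebra structures on $e$ correspond to left $M$-module structures on $E(j,e)$, and hence, by (E2), to models $(e,p)$. The correspondence is compatible with restriction because \eqref{eq:dictionary} is. The claim about morphisms is \eqref{eq:key} followed by (E3).
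\end{proof}

\section{The formal nerve theorem}
\label{sec:nerve}

We begin with the part of the theorem that needs no presheaf objects.

\begin{theorem}
\label{thm:models}
Let $(u,\pi)$ be a model with domain $D$. The corresponding algebra is an algebra object if and only if $(u,\pi)$ is universal and $\pi$ is dense. In that case $D(i_T,1) \cong \pi$, and $i_T$ is dense and fully faithful.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cancel}, (A1) holds exactly when the model is universal. For $\psi \colon s \tto D(x,x')$, the restriction of $\pi[\psi]$ along $k$ is $g \cdot u(\psi(\sigma))$, because $\pi(k,1) = E(j,u)$. By \eqref{eq:dictionary}, $u(\psi)$ is therefore the graded morphism corresponding to $\pi[\psi]$. So (A2) says that $\psi \mapsto \pi[\psi]$ is a bijection for all $x$, $x'$ and $s$. By Lemma~\ref{lem:dense}(1), this is the density of $\pi$.

Suppose that these conditions hold. We claim that
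\begin{equation}
\label{eq:comparison}
\pi(1,i_T) = K(1,1).
\end{equation}
By (E2), it suffices to show that $\pi(k, i_T k)$ is the bimodule $M$. Since $i_T k = f_T$ classifies the algebra $(t,\dag)$, its carrier is $E(j,t)$ and its left action is $m \cdot m'^\dag$. Since $\pi(k,i_T) = E(j,u i_T) = E(j,v_T)$, its right action is $m \cdot v_T(m') = m \cdot m'^\dag$. This proves \eqref{eq:comparison}.

As $K(1,1)$ is dense, Lemma~\ref{lem:dense}(2) shows that $i_T$ is fully faithful. Lemma~\ref{lem:dense}(1) and bending give bijections
\[\{s \tto D(i_T,1)\} \cong \{K(1,1), s \tto \pi\} \cong \{s \tto \pi\},\]
whose composite is induced by the 2-cell $D(i_T,1) \tto \pi$ that acts on the unit of $K(1,1) = \pi(1,i_T)$. By Yoneda, $D(i_T,1) \cong \pi$. In particular, $i_T$ is dense.
\end{proof}

\begin{theorem}[Nerve theorem]
\label{thm:nerve}
Let $T$ be a monad relative to a dense tight-cell $j \colon A \to E$ in an exact virtual equipment, and assume that $A$ and $\Opalg(T)$ have presheaf objects. A tight-cell $u \colon D \to E$ underlies an algebra object for $T$ if and only if some tight-cell $w$ makes the following square a pullback.
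\begin{equation}
\label{eq:nerve}
\begin{tikzcd}
D \ar[r, "w"] \ar[d, "u"'] & \Psh(\Opalg(T)) \ar[d, "k_T^*"] \\
E \ar[r, "n_j"'] & \Psh A
\end{tikzcd}
\end{equation}
When this is so, $w \cong n_{i_T}$, and $i_T$ is dense and fully faithful.
\end{theorem}

\begin{proof}
For $e \colon X \to E$ and $w \colon X \to \Psh K$, the tight-cells $n_j e$ and $k^* w$ classify $E(j,e)$ and $\pi_K(k,w)$. They are thus equal exactly when $(e, \pi_K(1,w))$ is a model. So cones over the cospan in \eqref{eq:nerve} correspond to models, compatibly with restriction. Fix a cone $(u,w)$ and put $\pi := \pi_K(1,w)$. Then the square is an ordinary pullback if and only if $(u,\pi)$ is universal.

By Lemma~\ref{lem:dense}(2), $n_j$ is fully faithful, so the bottom of the square of sets in \eqref{eq:pullback} is a bijection. That square is therefore a pullback for every $s$ if and only if its top is always a bijection, that is, if and only if $w$ is fully faithful. By Lemma~\ref{lem:dense}(2) again, this holds if and only if $\pi$ is dense.

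Theorem~\ref{thm:models} now gives the equivalence, the properties of $i_T$, and an isomorphism $\pi_K(1,w) \cong D(i_T,1) = \pi_K(1,n_{i_T})$. By Lemma~\ref{lem:dense}(1) with $s$ empty, this comes from an isomorphism $w \cong n_{i_T}$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:models} contains the semanticiser theorem \cite[Theorem~6.8 and Proposition~6.10]{AM25a}. After bending, a semanticiser of $k$ relative to $E(j,1)$ is a universal model $(u,\pi)$ such that each pair of 2-cells $\phi \colon s \tto E(ux,ux')$ and $\chi \colon \pi(1,x), s \tto \pi(1,x')$ related as in \eqref{eq:dictionary} equals $(u(\psi), \pi[\psi])$ for a unique $\psi$. Since $j$ is dense, each $\chi$ has exactly one partner $\phi$, so the last condition is the density of $\pi$.
\end{remark}

This completes the proof. It shows that the only two-dimensional condition in play is the full faithfulness of $w$, and we now observe that even this need not be checked. The reason is the factorisation system of Schultz~\cite{Sch15}, whose right class consists of the fully faithful tight-cells; we give the argument directly.

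\begin{proposition}
\label{prop:ordinary}
If the left-hand square of \eqref{eq:pullback} is an ordinary pullback and $n$ is fully faithful, then $w$ is fully faithful. Consequently, \eqref{eq:nerve} is a pullback as soon as it is an ordinary pullback.
\end{proposition}

\begin{proof}
Let $c \colon D \to L$ be the collapse of the loose-monad $B(w,w)$. Define $\omega \colon B(w,w) \tto E(u,u)$ by $n(\omega(h)) = r(h)$; it preserves composition and units, because $r(-)$ and the isomorphism $n(-)$ do. By (E1), the pairs $(u,\omega)$ and $(w,\mathrm{id})$ induce $u' \colon L \to E$ and $w' \colon L \to B$ with $nu' = rw'$. Hence there is $z \colon L \to D$ with $uz = u'$ and $wz = w'$, and $zc = 1_D$ by uniqueness. So $z(-)$ restricts to a 2-cell $\zeta \colon B(w,w) = L(c,c) \tto D(1,1)$. This inverts $w(-)$, since $w(\zeta(h)) = w'(h) = h$ and $\zeta(w(h)) = h \cdot \zeta(w(1)) = h$.
\end{proof}

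\section{The enriched nerve theorem}
\label{sec:enriched}

For a monoidal category $\V$, let $\VCat$ be the virtual equipment of $\V$-categories, $\V$-functors and $\V$-distributors \cite[\S8]{AM24}. It is strict, since restriction is reindexing. Its algebra objects and opalgebra objects are the Eilenberg--Moore and Kleisli $\V$-categories \cite[\S\S8.3--8.4]{AM24}. We recover \cite[Theorem~8.8]{AM25a} by checking our hypotheses.

\begin{theorem}
Suppose that $\V$ is complete and closed on both sides, that $A$ is small, and that $j \colon A \to E$ is a dense $\V$-functor. For every $j$-monad $T$, the $\V$-category $\Alg(T)$ is the pullback of $k_T^* \colon \Psh(\Kl(T)) \to \Psh A$ along $n_j$. Its projection to $\Psh(\Kl(T))$ is isomorphic to the nerve of $i_T$, and $i_T$ is dense and fully faithful.
\end{theorem}

\begin{proof}
Given a loose-monad $(M,*,\eta)$ on a $\V$-category $A$, let $K$ have the objects of $A$, hom-objects $M(x,y)$, composition $*$ and identities $\eta$. Let $k \colon A \to K$ be the identity on objects, with $k(h) := h \cdot \eta = \eta \cdot h$. In a left $M$-module we have $h \cdot g = h \cdot (\eta * g) = k(h) * g$, so the action of $A$ is determined by that of $M$; conversely, this formula makes any action of $K$ into a module. The same holds on the right. Similarly, a pair $(a,\omega)$ as in (E1) satisfies $a(h) = \omega(k(h))$. Such pairs, modules and equivariant 2-cells are therefore the same data as $\V$-functors, $\V$-distributors and $\V$-natural transformations defined on $K$. This gives (E1)--(E3).

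For small $B$, the presheaf $\V$-category $\Psh B$ exists, and morphisms $v \to \Psh B(p,q)$ in $\V$ correspond to families $p(b) \otimes v \to q(b)$ that are $\V$-natural in $b$ \cite[\S8.1]{AM24}. Put $\pi_B(b,p) := p(b)$. Taking $v$ to be the tensor product of the components of a chain shows that $\pi_B$ is dense. For $p \colon X \lto B$, the equation $\pi_B(1,w) = p$ has a unique solution: $w(x) = p(-,x)$, with the action on hom-objects corresponding to the action of $X$ on $p$. So $A$ and $\Kl(T)$, which have the same objects, admit presheaf objects.

Finally, ordinary pullbacks of $\V$-categories exist, being computed on objects and on hom-objects. Now apply Proposition~\ref{prop:ordinary} and Theorem~\ref{thm:nerve}.
\end{proof}

\begin{remark}
The assumptions on $\V$ and $A$ serve only to supply presheaf objects and pullbacks; Proposition~\ref{prop:cancel} and Theorem~\ref{thm:models} hold in $\VCat$ without them. For $\V = \Set$, taking terminal domains and empty gradings in Proposition~\ref{prop:cancel} gives the pullback of the introduction for arbitrary locally small $A$ and $E$.
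\end{remark}

\end{document}
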